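\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\flag}{\mathcal{F}\hspace{-1.6pt}\ell}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\MT}{\mathcal{MT}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Partial flag varieties in Grassmannians of optimal size]{Cluster structures on partial flag varieties from Grassmannians of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

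\begin{abstract}
Bossinger and Li showed that the initial seed of the partial flag variety $\flag_{d_1,\dots,d_k;n}$ arises from a seed of $\Gr_{d_k;n+d_k-d_1}$ by freezing and deleting. We determine, up to absolute constant factors, all Grassmannians $\Gr_{K;N}$ with this property. The conditions are that $K(N-K)$ is at least of the order of the dimension $D$ of the flag variety, and that $K$ and $N-K$ are at least of the order of $\rho=\max_i\min(d_i,n-d_i)$. The least possible $N$ has order $\sqrt D$, and the least possible $K$ lies between $\rho-1$ and $\rho+3$.

For the spinor helicity variety of $n$ massless particles, this replaces $\Gr_{n-2;2n-4}$ by $\Gr_{5;5n-23}$. For both the spinor helicity and the momentum twistor variety, it lowers $N$ from order $n$ to the optimal order $\sqrt n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from particle physics}
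Without dual conformal symmetry, the kinematics of $n$ massless particles has two standard models. Both are partial flag varieties of dimension $4n-12$: the \textbf{spinor helicity variety} $\SH_n\cong\flag_{2,n-2;n}$ and the \textbf{momentum twistor variety} $\MT_n\cong\flag_{2,4;n}$. Their cluster variables occur among the singularities of scattering amplitudes \cite{BDGGW,PSVW}.

Bossinger and Li \cite{BL} realized the two cluster algebras inside those of $\Gr_{n-2;2n-4}$ and $\Gr_{4;n+2}$, respectively. The first of these Grassmannians has dimension $(n-2)^2$, so almost all of its seed is discarded, and it consists of configurations of vectors whose dimension grows with $n$. In this paper we find out how large the Grassmannian has to be, for every partial flag variety.

\subsection{Mathematical setup}
Fix $1\le d_1<\dots<d_k<n$, and let $\flag=\flag_{d_1,\dots,d_k;n}$ be the variety of flags of subspaces of these dimensions in $\CC^n$. Its multihomogeneous coordinate ring $\CC[\flag]$ is generated by the Pl\"ucker coordinates $P_I$. It is a cluster algebra by \cite{GLS08}, and by \cite{Sco} for Grassmannians. We use the initial seed $(Q,\mathbf x)$ described in \cite[\S2]{BL}.

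We write
\[
\flag\preceq\Gr_{K;N}
\]
if $Q$ is obtained from the quiver of some seed of $\CC[\Gr_{K;N}]$ by freezing vertices and then deleting vertices that are not adjacent to a remaining mutable vertex. Then $(Q,\mathbf x)$, with exactly its own frozen variables, is a \emph{restricted seed}, and $\CC[\flag]$ is a cluster subalgebra of $\CC[\Gr_{K;N}]$ \cite[\S4.2]{FWZ}. The relation is transitive and does not depend on the ground field.

The main theorem of \cite{BL} states that $\flag\preceq\Gr_{d_k;n+d_k-d_1}$, by means of the embedding
\begin{equation}\label{eq:BL}
\varphi^*:P_I\mapsto P_{I\cup[n+1,n+d_k-|I|]}.
\end{equation}
We know of no earlier improvement on this Grassmannian. Set
\[
D=\dim\flag,\qquad \rho=\max_i\min(d_i,n-d_i).
\]
Up to constant factors, these two numbers decide which Grassmannians work.

\begin{theorem}\label{thm:main}
Let $1\le K<N$ and $\kappa=\min(K,N-K)$.
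\begin{enumerate}
\item[(a)] If $K\ge\rho+3$ and $N\ge \dfrac{Kn}{K-\rho-2}+2K$, then $\flag\preceq\Gr_{K;N}$.
\item[(b)] If $\kappa\ge40\rho$ and $K(N-K)\ge10^4D$, then $\flag\preceq\Gr_{K;N}$.
\item[(c)] Conversely, if $\flag\preceq\Gr_{K;N}$, then $K(N-K)\ge D$ and $\kappa\ge\rho-1$. If $n\ne2\rho$, then $\kappa\ge\rho$.
\end{enumerate}
\end{theorem}

Part (c) makes no assumption on the form of the embedding. Since $D\ge\rho(n-\rho)\ge\rho^2$, part (b) applies with $K=N/2=\lceil100\sqrt D\rceil$, and we obtain the following.

\begin{corollary}\label{cor:main}
Among the Grassmannians with $\flag\preceq\Gr_{K;N}$, the least value of $N$ lies between $2\sqrt D$ and $2\lceil100\sqrt D\rceil$. The least value of $K$ lies between $\rho-1$ and $\rho+3$.
\end{corollary}

For the two kinematic spaces the results are as follows.

\begin{theorem}\label{thm:MT}
Let $n\ge9$. Then $\MT_n\preceq\Gr_{K;2K}$ for $K=\lceil200\sqrt{n-3}\rceil$. Whenever $\MT_n\preceq\Gr_{K;N}$, we have $N\ge4\sqrt{n-3}$ and $K\ge4$.
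\end{theorem}

\begin{theorem}\label{thm:SH}
Let $n\ge8$. Then $\SH_n\preceq\Gr_{5;5n-23}$, and $\SH_n\preceq\Gr_{K;2K}$ for $K=\lceil200\sqrt{n-3}\rceil$. Whenever $\SH_n\preceq\Gr_{K;N}$, we have $N\ge4\sqrt{n-3}$.
\end{theorem}

The gain over \eqref{eq:BL} comes from sending Pl\"ucker coordinates to cluster variables of high degree. In (a) they are minors of a matrix of Pl\"ucker coordinates, and the proof starts from \eqref{eq:BL}. In (b) we also use dimer partition functions. Their relation to cluster variables is due to \cite{MaSc,MuSp,MMSV}, and our contribution is a choice of graph for which no additional frozen variable enters the exchange relations. Trading length for width in this way is reminiscent of Baader's cobordisms between torus links \cite{Baa}. For (c) we transfer to quivers the obstruction to cobordisms found by Feller and Krcatovich \cite{FK}, using the Lagrangian fillings of Casals and Gao \cite{CG}.

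We have not optimized the constants in (b). When $\rho$ is comparable to $n$, the Grassmannian of \cite{BL} already has the optimal order of size. The exact thresholds remain open, already in the following case.

\begin{question}
Is there, for every $n$, an $N$ with $\SH_n\preceq\Gr_{4;N}$?
\end{question}

\subsection{Structure}
In \S\ref{sec:prelim} we give a criterion for restricted seeds and collect what we need about positroid varieties. Parts (a), (b) and (c) of Theorem~\ref{thm:main} are proved in \S\ref{sec:thin}, \S\ref{sec:comb} and \S\ref{sec:lower}. In \S\ref{sec:appl} we return to $\MT_n$ and $\SH_n$.

\section{Cluster structures on flag and positroid varieties}\label{sec:prelim}

Clusters always include the frozen variables. For a mutable vertex $v$, we write $\hat y_v$ for the ratio of the two monomials in its exchange relation. A \emph{localized cluster monomial} is a cluster monomial times a Laurent monomial in the frozen variables.

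\subsection{Seeds and quivers}\label{sec:seeds}
The ring $\CC[\flag]$ is factorial. Its cluster variables are multihomogeneous, irreducible and pairwise non-proportional \cite{GLS08,GLS13}. We also use the following facts about $\Gr_{K;N}$, see \cite{Sco,OPS}.
\begin{itemize}
\item Every weakly separated family of Pl\"ucker coordinates lies in a cluster.
\item The reflection $i\mapsto N+1-i$ shows that the opposite of the quiver of a seed is again the quiver of a seed.
\item There is a \emph{grid seed} \cite[\S4]{Sco}. Its mutable vertices form a $(K-1)\times(N-K-1)$ square grid in which each unit square is an oriented $4$-cycle. Only vertices on the border of the grid have frozen neighbours.
\item The initial (rectangle) seeds show that $\Gr_{K;N}\preceq\Gr_{N-K;N}$, and that $\Gr_{K;N}\preceq\Gr_{K';N'}$ if $K\le K'$ and $N-K\le N'-K'$.
\end{itemize}

The quiver $Q$ has $D+k$ vertices, no multiple arrows and no isolated mutable vertices. Its mutable vertices are the bounded faces of a pseudoline arrangement \cite[\S\S2.2--2.3]{BL}. The faces enclosed by four crossings form a Young diagram, so they span a connected subquiver. For each $i$ this subquiver contains the mutable part of the rectangle quiver of $\Gr_{d_i;n}$ as a full subquiver. Every other bounded face lies along the bend of a pseudoline $\ell_r$ with $d_{j-1}<r\le d_j$ and $2\le j\le k$. Such a face is joined to a face of the Young diagram on its left if $d_{j-1}\ge2$, and to one below it if $d_j\le n-2$. Hence the mutable part of $Q$ is connected (or empty), except for $\flag_{1,n-1;n}$, where it has no arrows.

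\subsection{Recognizing restricted seeds}

\begin{lemma}\label{lem:recognize}
Let $\psi:\CC[\flag]\to\CC[\Gr_{K;N}]$ be an algebra homomorphism. Suppose that it sends the members of $\mathbf x$ to nonzero scalar multiples of distinct members of one cluster $\mathbf x'$. Then $\flag\preceq\Gr_{K;N}$.
\end{lemma}

\begin{proof}
Let $x'_v\in\mathbf x'$ be proportional to $\psi(x_v)$. Let $v$ be mutable in $Q$, and let $b$ be the image under $\psi$ of its exchange binomial. Then $b$ is a binomial in $\mathbf x'\setminus\{x'_v\}$. The exponents of its two terms differ by a primitive vector, so $b$ is irreducible as a Laurent polynomial.

We have $b/x'_v\in\CC[\Gr_{K;N}]$. Frozen variables do not occur in denominators of Laurent expansions, so $x_v'$ is mutable. Let $x'_vx''_v=b'$ be its exchange relation. The binomial $b'$ is not a unit, as the exchange matrix has full rank. By the Laurent phenomenon, $b/x_v'=bx''_v/b'$ is a Laurent polynomial in the mutated cluster. Thus $b'$ divides $b$, and the two agree up to a unit.

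It follows that the arrows at $x'_v$ are exactly the arrows of $Q$ at $v$, possibly all reversed. Adjacent mutable vertices are either both reversed or both not reversed. If the mutable part of $Q$ is connected, we therefore obtain $Q$ or its opposite by freezing and deleting, and the reflection takes care of the second case. For $\flag_{1,n-1;n}$ we mutate at the vertices whose arrows are reversed.
\end{proof}

Applying this argument to the rectangle seed, whose image is weakly separated, gives the following standard fact.

\begin{corollary}\label{cor:sub}
Let $\iota:[n]\to[N]$ be an injection that preserves or reverses the cyclic order, and let $S\subset[N]\setminus\iota([n])$. The homomorphism $\CC[\Gr_{d;n}]\to\CC[\Gr_{d+|S|;N}]$, $P_I\mapsto P_{S\cup\iota(I)}$, maps every cluster into a cluster.
\end{corollary}

\subsection{Positroid varieties}
Let $G$ be a connected reduced plabic graph, and let $\Pi_G$ be the cone over its open positroid variety \cite{Pos}. The dual quiver and the Pl\"ucker coordinates $x_f$ labelling the faces $f$ form a seed $s_G$ of full rank for $\CC[\Pi_G]$ \cite{GL}. We need three results.
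\begin{enumerate}
\item[(P1)] Source and target labels give the same localized cluster monomials, and the twist automorphism of $\Pi_G$ preserves them \cite{Pre,CLSW}.
\item[(P2)] Let $G$ be bipartite with all interior faces squares. Give weight $(x_fx_{f'})^{-1}$ to an internal edge between faces $f$ and $f'$, and weight $1$ to the legs. Let $Z_J$ be the total weight of the matchings with boundary value $J$. The $Z_J$ satisfy the Pl\"ucker relations. Up to a Laurent monomial in frozen variables, $Z_J\prod_{f\text{ interior}}x_f$ is the twist of $P_J$ \cite[\S3, \S7]{MuSp}.
\item[(P3)] In a seed of full rank, write a localized cluster monomial as a Laurent monomial times a polynomial in the $\hat y$'s. The sum of its terms of lowest degree in $\hat y_v$ is a localized cluster monomial of the seed in which $v$ is frozen \cite[\S3]{Qin}. Passing to the opposite quiver gives the same for the terms of highest degree.
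\end{enumerate}
The next proposition is an application of (P3). For a single Pl\"ucker coordinate it is in \cite[\S8]{MMSV}.

\begin{proposition}\label{prop:restrict}
Every cluster monomial $h$ of the ambient Grassmannian restricts to zero or to a localized cluster monomial on $\Pi_G$.
\end{proposition}

\begin{proof}
We use target labels and induct on the codimension of $\Pi_G$. In codimension zero there is nothing to prove. Otherwise the bounded affine permutation of $G$ has a descent at some $i$. Add the bridge between the legs $i$ and $i+1$ that exchanges the starting points of their trips. This gives a connected reduced graph $G^+$ with $\Pi_G\subset\overline{\Pi_{G^+}}$ \cite[\S7]{Lam}. The old faces keep their labels, and there is one new boundary face. Its label $x_0$ replaces a term of the Grassmann necklace by a lexicographically smaller one, so $x_0$ vanishes on $\Pi_G$. The only mutable neighbour of the new face is the face $v$ across the bridge. We recover $s_G$ by freezing $v$ and deleting $x_0$.

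We may assume that $h$ is nonzero on $\Pi_{G^+}$, so that it is a localized cluster monomial there. Write $hm=p$, with $m$ a monomial and $p$ a polynomial in the face labels of $G^+$, not both divisible by $x_0$. This identity also holds on $\Pi_G$, where $x_0=0$ and the other labels are algebraically independent. Hence $x_0$ does not divide $m$, and $h|_{\Pi_G}$ is obtained from $p/m$ by setting $x_0=0$. The variable $x_0$ occurs in $\hat y_v$ and in no other $\hat y$. So the result is zero, or it is the part of extreme degree in $\hat y_v$. Now apply (P3).
\end{proof}

Together with (P1) and (P2), this yields the following.

\begin{corollary}\label{cor:dimer}
In the setting of (P2), let $\mathcal J$ be a weakly separated family with $Z_J\neq0$ for all $J\in\mathcal J$. Then $\prod_{J\in\mathcal J}\bigl(Z_J\prod_{f\text{ interior}}x_f\bigr)$ is a localized cluster monomial of $s_G$.
\end{corollary}

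\section{From partial flag varieties to Grassmannians of small rank}\label{sec:thin}

We prove a more precise form of Theorem~\ref{thm:main}(a).

\begin{theorem}\label{thm:thin}
Let $K<d_k$, let $n-q$ be the smallest $d_i$ exceeding $K$, and suppose that $K\ge q+3$. Then $\flag\preceq\Gr_{K;N}$ for
\[
N=(m+2)K+q,\qquad m=\left\lceil\frac{n-q-K}{K-q-2}\right\rceil .
\]
\end{theorem}

The idea is to describe a flag by linear relations among $n$ vectors in $\CC^K$ whose partial sums lie in prescribed subspaces.

\subsection{The homomorphism}
Write $n-q-K=t_1+\dots+t_m$ with $1\le t_j\le K-q-2$. Put $c_0=0$, $c_{m+1}=n$, and $c_j=q+1+t_1+\dots+t_j$ for $j\in[m]$. Since $q+1+t_j\le K-1$ and $c_{m+1}-c_m=K-1$, we have
\begin{equation}\label{eq:count}
c_b-c_a\le K-1+\sum_{a<j<b}t_j\qquad\text{for }0\le a<b\le m+1,\ (a,b)\ne(0,m+1).
\end{equation}
Let $z_1,\dots,z_N$ be the columns of a generic $K\times N$ matrix. We rename them, in order, as
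\[
v_1,\dots,v_{c_1},\ u^1,\ v_{c_1+1},\dots,v_{c_2},\ u^2,\ \dots,\ u^m,\ v_{c_m+1},\dots,v_n,\ u^{m+1},\ z_N .
\]
Here $u^j=(u^j_1,u^j_2,\dots)$ consists of $K-t_j$ vectors for $j\le m$, and of $K-1$ vectors for $j=m+1$. Let $a_i$ be the position of $v_i$, and put $L=a_n=N-K$.

Throughout this section $d$ ranges over $d_1,\dots,d_k$. Define
\[
(t_1(d),\dots,t_{m+1}(d))=
\begin{cases}
(0,\dots,0,d)&\text{if }d\le K,\\
(t_1+d-n+q,\ t_2,\dots,t_m,\ K)&\text{if }d>K.
\end{cases}
\]
These numbers add up to $d$. Writing $\langle\cdots\rangle$ for the determinant, we set, for $|I|=d$,
\begin{equation}\label{eq:psi}
\psi(P_I)=\sum\sgn(I_1,\dots,I_{m+1})\prod_{j:\,t_j(d)>0}\bigl\langle v_{I_j},u^j_1,\dots,u^j_{K-t_j(d)}\bigr\rangle .
\end{equation}
The sum is over the decompositions $I=I_1\sqcup\dots\sqcup I_{m+1}$ with $I_j\subset[c_j]$ and $|I_j|=t_j(d)$, and $\sgn$ is the sign of the shuffle.

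We express \eqref{eq:psi} through the frieze of the vectors $z_a$, cf.\ \cite{MOST}. For $b\in[L]$ let $\xi_b=\langle\,\cdot\,,z_{b+1},\dots,z_{b+K-1}\rangle$. Let $g$ be the upper triangular $L\times L$ matrix with $g_{ab}=\xi_b(z_a)$ for $a\le b$. Because $\xi_b$ vanishes on $z_{b+1},\dots,z_{b+K-1}$, we have
\begin{equation}\label{eq:zeros}
g_{ab}=\xi_b(z_a)\qquad\text{whenever }a\le b+K-1.
\end{equation}
The diagonal entries are frozen variables $p_a=\langle z_a,\dots,z_{a+K-1}\rangle$. For $1\le t\le K$, $t\le s\le L$ and arbitrary vectors $w_i$,
\begin{equation}\label{eq:wedge}
\det\bigl(\xi_b(w_i)\bigr)_{i\in[t],\,b\in[s-t+1,s]}=p_{s-t+2}\cdots p_s\,\langle w_1,\dots,w_t,z_{s+1},\dots,z_{s+K-t}\rangle .
\end{equation}
Indeed, both sides are alternating forms of top degree on the quotient of $\CC^K$ by the span of $z_{s+1},\dots,z_{s+K-t}$, and they agree on $(z_{s-t+1},\dots,z_s)$.

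Let $B_d\subset[L]$ be the union of the disjoint intervals $[a_{c_j}-t_j(d)+1,\,a_{c_j}]$ for $j\in[m+1]$. It consists of the $d$ largest elements of $B_{d_k}$.

\begin{lemma}\label{lem:minor}
For $|I|=d$, the minor of $g$ with rows $\{a_i:i\in I\}$ and columns $B_d$ equals $\psi(P_I)$ times a monomial in the $p_a$ that depends only on $d$. In particular, \eqref{eq:psi} defines a homomorphism $\psi:\CC[\flag]\to\CC[\Gr_{K;N}]$.
\end{lemma}

\begin{proof}
Let $b$ lie in the $j$th interval. Then $g_{a_ib}=\xi_b(v_i)$ for $i\le c_j$ by \eqref{eq:zeros}, and $g_{a_ib}=0$ for $i>c_j$. Take the Laplace expansion along the intervals and apply \eqref{eq:wedge}. Since the sets $B_d$ are nested, these minors satisfy the Pl\"ucker relations of $\flag$, and the relations are multihomogeneous.
\end{proof}

\subsection{Irreducibility}

\begin{lemma}\label{lem:prime}
The map $\psi$ sends irreducible multihomogeneous elements to irreducible elements, and non-proportional ones to non-proportional ones.
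\end{lemma}

\begin{proof}
We work in the affine space of $K\times N$ matrices. Outside codimension two, each tuple $u^j$ is linearly independent, and we assume this. Let $F_j(d)$ be the span of the first $K-t_j(d)$ vectors of $u^j$, or all of $\CC^K$ if $t_j(d)=0$. Define
\[
X_j:\CC^n\to\CC^K,\quad X_j(\eta)=\sum_{i\le c_j}\eta_iv_i,\qquad
Y_d=\{\eta: X_j(\eta)\in F_j(d)\text{ for all }j\in[m+1]\}.
\]
The space $Y_d$ is cut out by $d$ linear equations, and these systems of equations are nested. Let $\Omega$ be the open set on which
\begin{enumerate}
\item[(i)] $X_1,\dots,X_m$ are injective on $Y_{n-q}$, and
\item[(ii)] $\dim Y_{d_k}=n-d_k$.
\end{enumerate}
On $\Omega$ the annihilators $Y_d^\perp$ form a flag. By Laplace expansion, its Pl\"ucker coordinates are the $\psi(P_I)$. This defines a morphism $\pi:\Omega\to\flag$.

\smallskip
\emph{Step 1: the complement of $\Omega$ has codimension at least two.}
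Suppose that (i) fails, so that $X_j(\eta)=0$ for some $j\in[m]$ and some nonzero $\eta\in Y_{n-q}$. We also have $X_0(\eta)=X_{m+1}(\eta)=0$. Choose consecutive members $a<b$ of $\{j:X_j(\eta)=0\}$ such that the restriction $\eta'$ of $\eta$ to $[c_a+1,c_b]$ is nonzero. Then $(a,b)\ne(0,m+1)$, and
\[
\sum_i\eta'_iv_i=0,\qquad 0\ne X_j(\eta')\in F_j(n-q)\quad\text{for }a<j<b .
\]
For fixed $\eta'$, these are $K$ independent conditions on the $v_i$, followed by $t_j$ conditions on each $u^j$ with $a<j<b$. The line through $\eta'$ depends on $c_b-c_a-1$ parameters. By \eqref{eq:count}, condition (i) therefore fails in codimension at least two.

Suppose that (i) holds and (ii) fails. Then $Y_{d_k}$ contains a subspace $E$ of dimension $e=n-d_k+1\ge2$, on which $X_1,\dots,X_m$ are injective. For fixed $E$ this imposes $eK$ conditions on the $v_i$, followed by $e\,t_j(d_k)$ conditions on $u^j$ for $j\le m$. The total is $ed_k$. Since $E$ depends on $e(d_k-1)$ parameters, the codimension is at least $e$.

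\smallskip
\emph{Step 2: $\pi$ is smooth and its nonempty fibres are irreducible.}
Start from a point of $\flag$, that is, from spaces $Y_{d_1}\supset\dots\supset Y_{d_k}$, and make the following choices.
\begin{itemize}
\item Choose $z_N$ and a linearly independent tuple $u^{m+1}$.
\item Choose the $v_i$ so that $X_{m+1}(Y_d)\subset F_{m+1}(d)$ for all $d$. These choices form a vector bundle. Pass to the open subset where (i) holds.
\item For $j\le m$, choose the nested spaces $F_j(d)\supset X_j(Y_d)$ with $d>K$, the largest first. These choices form a tower of Grassmann bundles.
\item Choose bases $u^j$ adapted to these spaces.
\end{itemize}
The resulting variety is smooth over $\flag$, and its nonempty fibres are irreducible. The set $\Omega$ is its open subset on which the $d_k$ equations are independent.

\smallskip
Now let $x\in\CC[\flag]$ be irreducible and multihomogeneous. It defines a prime divisor of $\flag$, whose preimage under $\pi$ is the zero scheme of $\psi(x)$ in $\Omega$. The polynomial $\psi(x)$ is nonzero because $\pi$ is open, and it has positive degree. So the preimage is nonempty by Step~1. By Step~2 it is reduced and irreducible, and it dominates the divisor. Both claims follow, again by Step~1.
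\end{proof}

\subsection{Compatibility}
We regard $g$ as the point of $\Gr_{L;2L}$ whose Pl\"ucker coordinate with index $A\cup\{2L+1-b:b\in[L]\setminus B\}$ is the minor of $g$ with rows $A$ and columns $B$.

\begin{lemma}\label{lem:compatible}
If $h$ is a cluster monomial of $\Gr_{L;2L}$, then $h(g)$ is zero or a Laurent monomial in one cluster of $\Gr_{K;N}$.
\end{lemma}

\begin{proof}
For $0\le s\le K$ and $s\le a\le L$, let $\Delta_{a,s}$ be the minor with rows $[a]$ and columns $[a-s]\cup[L-s+1,L]$. Triangularity, \eqref{eq:zeros} and \eqref{eq:wedge} give
\begin{equation}\label{eq:Delta}
\Delta_{a,s}(g)=\alpha_{a-s}\,\beta_s\,R_{a,s},\qquad R_{a,s}=\langle z_{a-s+1},\dots,z_a,z_{L+1},\dots,z_{L+K-s}\rangle .
\end{equation}
Here $\alpha_r=p_1\cdots p_r$, $\beta_s=p_{L-s+2}\cdots p_L$ for $s\ge1$, and $\beta_0=p_{L+1}^{-1}$. In particular, these minors are nonzero.

For $a>K$, the submatrix of $g$ with rows $[a]$ and columns $[a-K+1,L]$ has rank at most $K$ by \eqref{eq:zeros}. So a nonzero minor with rows $[a]$ uses all the columns in $[a-K]$. For every $a$, the largest column set of such a minor is thus $\sigma([a])$, where
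\[
\sigma=[L,L-1,\dots,L-K+1,1,2,\dots,L-K].
\]
This places $g$ in the corresponding double Bruhat cell of upper triangular matrices.

The cell is an open positroid variety $\Pi_G$, dehomogenized by $\Delta_{0,0}=1$. For $G$ we can take the plabic graph of a reduced word of $\sigma$, which is connected because the word involves every simple reflection. The face labels are the chamber minors \cite{BFZ}, \cite[\S14]{Pos}, \cite[Appendix A]{MuSp}. Take the word that moves $L,L-1,\dots,L-K+1$ into place, one after the other. Its chamber minors are the $\Delta_{a,s}$. The mutable ones are those with $0<s<K$ and $s<a<L$, and up to reversal of all arrows
\[
\hat y_{a,s}=\frac{\Delta_{a+1,s}\,\Delta_{a,s+1}\,\Delta_{a-1,s-1}}{\Delta_{a-1,s}\,\Delta_{a,s-1}\,\Delta_{a+1,s+1}} .
\]

The $R_{a,s}$ belong to the rectangle seed of $\Gr_{K;N}$ for the cyclic order starting at $L+1$. The factors $\alpha$ and $\beta$ of \eqref{eq:Delta} cancel in $\hat y_{a,s}(g)$, and what remains is the $\hat y$-variable of $R_{a,s}$ in that seed. Evaluation at $g$ is therefore a quasi-homomorphism \cite{Fra} from $s_G$ to the rectangle seed with all its other vertices frozen. It sends localized cluster monomials to localized cluster monomials. The lemma now follows from Proposition~\ref{prop:restrict}.
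\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $\psi'$ be the composition of $\psi$ with the automorphism $P_I\mapsto P_{\{n+1-i\,:\,i\in I\}}$ of $\CC[\flag]$. Let $b_1<b_2<\cdots$ be the elements of $B_{d_k}$. Define $\iota:[n+d_k-d_1]\to[2L]$ by $\iota(i)=a_{n+1-i}$ for $i\le n$, and $\iota(n+r)=2L+1-b_r$. This map reverses the cyclic order. Put $S=\{2L+1-b:b\in[L]\setminus B_{d_k}\}$.

Compose \eqref{eq:BL} with the map of Corollary~\ref{cor:sub}. By \cite[Theorem 1.1 and \S4]{BL}, the composition sends $\prod_{x\in\mathbf x}x$ to a cluster monomial $h$ of $\Gr_{L;2L}$. It sends $P_I$ to the minor with rows $\iota(I)$ and columns $B_{|I|}$. By Lemma~\ref{lem:minor}, $h(g)$ equals $\prod_{x\in\mathbf x}\psi'(x)$ times a monomial in frozen variables. By Lemma~\ref{lem:prime}, the $\psi'(x)$ are irreducible and pairwise non-proportional. Lemma~\ref{lem:compatible} and unique factorization show that they are scalar multiples of distinct members of one cluster. Lemma~\ref{lem:recognize} finishes the proof.
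\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $K\ge d_k$, then $\flag\preceq\Gr_{d_k;n+d_k-d_1}\preceq\Gr_{K;N}$. Otherwise define $q$ and $m$ as in Theorem~\ref{thm:thin}. Since $n-q>K>\rho$, we have $q\le\rho$, so the theorem applies. It remains to note that
\[
(m+2)K+q\le\frac{K(n-q-K)}{K-q-2}+3K+q\le\frac{Kn}{K-q-2}+2K\le N. \qedhere
\]
\end{proof}

\section{From long Grassmannians to Grassmannians of any shape}\label{sec:comb}

\begin{theorem}\label{thm:comb}
Let $1\le d<n$, and let $\tau,\ell$ be positive integers with $\tau\ell\ge n+d$. If $K\ge2\tau(d+3)$ and $N-K\ge6\ell+2(d+3)$, then $\Gr_{d;n}\preceq\Gr_{K;N}$.
\end{theorem}

\subsection{The comb}
Colour the vertices of $\ZZ^2$ alternately black and white. Partition them into $2\times2$ \emph{blocks}, each with a black lower left vertex. Put $w=d+2$, and take an array of blocks with $\tau(w+1)-1$ rows and $w+3\ell$ columns. From every $(w+1)$st row remove all but the first $w$ blocks. What remains is a \emph{spine} of $w$ columns with $\tau$ \emph{teeth} of $w$ rows each. Divide each tooth into $\ell$ \emph{cells} of three columns. Let $\Gamma$ be the subgraph of $\ZZ^2$ induced on the remaining blocks.

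In $n+d$ of the cells, mark the middle block of the bottom row. Let $b_1,\dots,b_n$ be the lower left vertices of $n$ of the marked blocks, numbered along the boundary of $\Gamma$. They are black. Let $W$ be the set of lower right vertices of the other $d$ marked blocks. They are white. For a $d$-subset $I\subset[n]$ put
\[
H_I=\Gamma\setminus\bigl(W\cup\{b_i:i\in I\}\bigr).
\]
We call the $d$ blocks that lose a black vertex \emph{sources}, and the $d$ blocks that lose a white vertex \emph{sinks}. All other blocks are \emph{complete}.

\begin{lemma}\label{lem:matchings}
The graph $H_I$ is connected, and each of its edges lies in a perfect matching. Each complete block has two of its edges in a common perfect matching.
\end{lemma}

\begin{proof}
Consider the adjacency graph of the blocks, and let $A$ be a set of at most two complete blocks. We claim that there are $d$ disjoint paths from the sources to the sinks that avoid $A$.

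By Menger's theorem, it suffices to join some source to some sink avoiding $A\cup C$, for any set $C$ of at most $d-1$ blocks. Since $|A\cup C|<w$, this set misses a column of the spine. It also misses one row of each tooth, extended across the spine. These rows and this column form a connected set. Some source lies in a cell disjoint from $C$, and one of the three columns of that cell misses $A$. This column joins the source to the connected set. The same applies to a sink, which proves the claim.

For each step of a path, select the unique edge from a white vertex of the first block to a black vertex of the second. In each block on a path, one black and one white vertex are now deleted or matched. The other two are adjacent, and we match them. The blocks off the paths are matched internally. This gives a perfect matching of $H_I$.

On $A$ we may use any perfect matching of $A$. Taking $A$ to be one block, or two adjacent blocks, proves the last assertion. It also shows that every edge within or between complete blocks is used by some perfect matching. The three remaining vertices of a source or sink form a path. Taking $A$ to be two of the three neighbouring blocks, we can force the selected edge to lie on the left, and also on the right. The two resulting matchings use the two edges of that path.

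So the edges lying in perfect matchings form a connected spanning subgraph. In a bipartite graph this implies that every edge lies in a perfect matching \cite[Theorem 4.1.1]{LP}.
\end{proof}

\subsection{Partition functions}
The unit squares that meet $\Gamma$ fit in a $(2\tau(w+1)-1)\times(2w+6\ell+1)$ rectangle. By the hypotheses on $K$ and $N$, we can identify them with mutable vertices of the grid seed of $\Gr_{K;N}$. Let $x_f$ be the cluster variable of the square $f$. Let $\mathcal F_I$ be the set of squares with at least one side in $H_I$, and put
\begin{equation}\label{eq:zeta}
\zeta_I=\sum_{\mu}\ \prod_{f\in\mathcal F_I}x_f^{\,1-|\mu\cap\partial f|},
\end{equation}
where $\mu$ runs over the perfect matchings of $H_I$.

\begin{lemma}\label{lem:zeta}
The $\zeta_I$ are pairwise distinct irreducible Laurent polynomials.
\end{lemma}

\begin{proof}
Let $f$ be the square spanned by the block of $b_i$. By Lemma~\ref{lem:matchings}, $x_f^{-1}$ occurs in $\zeta_I$ exactly when $i\notin I$. So the $\zeta_I$ are distinct.

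Give the edges of $H_I$ independent weights. The partition function is homogeneous of degree one in the edges at each vertex. A factorization therefore assigns each vertex to exactly one factor, and both ends of an edge that occurs go to the same factor. By Lemma~\ref{lem:matchings}, the partition function is irreducible and is not a monomial.

It equals a monomial times a Laurent polynomial $F$ in the face weights, that is, in the alternating products of the edge weights around the bounded faces of $H_I$. Hence $F$ is irreducible. Up to a Laurent monomial, $\zeta_I$ is obtained from $F$ by substituting $\hat y_f^{\pm1}$ for the weight of $f$. The monomial $\hat y_f$ contains the variable of the square above $f$ with exponent $\pm1$, and all its other variables lie in lower rows. So the $\hat y_f$ are part of a basis of the lattice of Laurent monomials, and the substitution preserves irreducibility.
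\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Let $G$ be the plabic graph formed by $\Gamma$, with one leg for each edge of $\ZZ^2$ that leaves $\Gamma$. Its trips are segments of diagonal staircases. No trip is closed or meets itself, and two trips share at most one edge. Hence $G$ is reduced \cite[Theorem 13.2]{Pos}. The interior faces of $G$ are not on the border of the grid. So, up to reversal of all arrows, $s_G$ is obtained from the grid seed by freezing and deleting.

The perfect matchings of $H_I$ are the matchings of $G$ that use exactly the legs at $W$ and at the $b_i$ with $i\in I$. Their boundary value is $S\cup\iota(I)$, where $\iota(i)$ is the leg at $b_i$ and $S$ is the set of legs at white vertices outside $W$. Deleting $b_i$ removes from $\mathcal F_I$ just the two squares below $b_i$. Therefore
\[
\zeta_I=Z_{S\cup\iota(I)}\cdot\prod_{f\text{ interior}}x_f\cdot c\prod_{i\in I}c_i ,
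\]
where $c$ and the $c_i$ are Laurent monomials in the frozen variables of $s_G$ that do not depend on $I$. By (P2), $P_I\mapsto\zeta_I$ respects the Pl\"ucker relations.

We show that $\zeta_I$ is a cluster variable. By Corollary~\ref{cor:dimer} it is a localized cluster monomial of $s_G$. Non-initial cluster variables are not Laurent monomials. So Lemma~\ref{lem:zeta} gives
\[
\zeta_I=u\prod_f x_f^{e_f},
\]
where $u$ is a non-initial cluster variable, the $x_f$ in the product lie in a cluster with $u$, and $e_f\ge0$ for interior faces $f$. The lowest exponent of such an $x_f$ in the Laurent expansion of $u$ is zero \cite[Theorem 6.3]{CL}. Hence $e_f$ is the lowest exponent of $x_f$ in \eqref{eq:zeta}. By Lemma~\ref{lem:matchings}, $e_f\le0$ for all $f$. If $f$ is not an interior face, then it has a corner outside $\Gamma$. No matching uses two of its sides, so $e_f\ge0$ in this case too. Thus $\zeta_I=u$.

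We have obtained a homomorphism $\CC[\Gr_{d;n}]\to\CC[\Gr_{K;N}]$ that sends the Pl\"ucker coordinates to distinct cluster variables. As $I$ runs through the rectangle seed, the sets $S\cup\iota(I)$ are weakly separated. By Corollary~\ref{cor:dimer} and unique factorization, the corresponding $\zeta_I$ lie in one cluster. Now apply Lemma~\ref{lem:recognize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $d=2\rho+4$. By part (a), $\flag\preceq\Gr_{d;2n+2d}$. Since $2(d+3)\le18\rho$ and $K,N-K\ge40\rho$, we have
\[
\tau:=\left\lfloor\frac{K}{2(d+3)}\right\rfloor\ge\frac{K}{27\rho},\qquad
\ell:=\left\lfloor\frac{N-K-2(d+3)}{6}\right\rfloor\ge\frac{N-K-23\rho}{6}\ge\frac{N-K}{15}.
\]
Using $D\ge\rho n/2$ and $d\le6\rho\le3n$, we get
\[
\tau\ell\ge\frac{10^4D}{405\rho}\ge12n\ge(2n+2d)+d .
\]
Theorem~\ref{thm:comb} gives $\Gr_{d;2n+2d}\preceq\Gr_{K;N}$.
\end{proof}

\section{A lower bound for the rank}\label{sec:lower}

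\subsection{Fillings of torus knots}
Let $2\le a<b$ be coprime. The torus knot $T_{a,b}$ has genus $g=(a-1)(b-1)/2$. The quiver of its standard positive braid is the mutable part of the rectangle quiver of $\Gr_{a;a+b}$. Let $R$ be any quiver mutation equivalent to it. By \cite[Theorem 1.1 and its proof, Proposition 3.11]{CG}, the knot bounds an oriented Lagrangian surface $\Lambda\subset B^4$ of genus $g$ that carries oriented simple closed curves $\gamma_v$, one for each vertex of $R$, in general position and with the following properties.
\begin{enumerate}
\item[(L1)] The curves form a basis of $H_1(\Lambda;\ZZ)$. Their intersection points correspond bijectively to the arrows of $R$, and the sign of a point gives the direction of the arrow.
\item[(L2)] Their conormal lifts to the boundary of a neighbourhood $D^*\Lambda$ of $\Lambda$ bound disjoint embedded Lagrangian discs outside this neighbourhood.
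\item[(L3)] A signed sum of the cycles of all polygons is a non-degenerate potential on $R$. A \emph{polygon} is a disc in $\Lambda$ with convex corners whose sides are coherently oriented arcs of the curves.
\end{enumerate}
We also need two facts about the invariant $\Upsilon$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}.
\begin{enumerate}
\item[(U1)] $\Upsilon_{T_{a,b}}(t)=-gt$ for $0\le t\le2/a$, and $\Upsilon_{T_{a,b}}(t)>-gt$ for $2/a<t\le1$ \cite[\S2]{FK}.
\item[(U2)] Suppose that two knots $T,T'$ cobound a connected oriented surface of genus $h$ in a homology cobordism from $S^3$ to $S^3$. Then $|\Upsilon_T(t)-\Upsilon_{T'}(t)|\le ht$ for $0\le t\le1$ \cite[Theorem 1.1]{Zem}.
\end{enumerate}

\subsection{Grids of curves}
For $d\ge3$, let $R_d$ be the mutable part of the grid seed of $\Gr_{d;2d+1}$. It is a $(d-1)\times d$ grid.

\begin{lemma}\label{lem:rigid}
Suppose that $R_d$ is a full subquiver of $R$. Then the curves of $R_d$ lie in a compact connected subsurface $\Sigma$ of the interior of $\Lambda$ with $b_1(\Sigma)=d(d-1)$. The oriented surface $\Sigma$ with these curves depends only on $d$, up to diffeomorphism and simultaneous reversal of the curves.
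\end{lemma}

\begin{proof}
We discard all other curves. A chordless oriented cycle with single arrows occurs in every non-degenerate potential \cite[Proposition 2.4]{GLaS}. By (L3), each unit square of $R_d$ is therefore the cycle of a quadrilateral in $\Lambda$.

No curve enters the interior of this quadrilateral. The four curves of the square meet each other only at its corners, which are convex. Any other vertex of $R_d$ has at most one neighbour in the square. Its curve crosses the boundary of the quadrilateral at most once, hence not at all. That curve does not lie inside either, as it is nonzero in homology.

Each quadrilateral lies to the left of all its sides or to the right of all of them. At an intersection point, exactly one quadrant lies to the left of both curves, and exactly one to the right of both. So two squares sharing an arrow have quadrilaterals of opposite types, and the types form one of the two chessboard patterns. Reversing all curves exchanges these patterns, so we may fix one.

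Consider the side of a quadrilateral on $\gamma_v$. It joins two consecutive intersection points on $\gamma_v$. For the left type it runs from the arrow entering $v$ to the arrow leaving $v$, and for the right type it runs the other way. These data determine the cyclic order of the two, three or four intersection points on each curve. Together with the signs of the intersections, they determine a regular neighbourhood of the union of the curves. They also determine the boundary circles that are filled in by the quadrilaterals.

Let $\Sigma$ be the union of this neighbourhood and the quadrilaterals. Its Euler characteristic is the number of squares of $R_d$ minus the number of arrows, which is $1-d(d-1)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $R_d$ is a full subquiver of the mutable part of a seed of $\Gr_{K;N}$, then $\min(K,N-K)\ge d$.
\end{proposition}

\begin{proof}
We may assume that $K\le N-K$. After increasing $N$, we may assume that $2\le K<N-K$ and that $K$ and $N-K$ are coprime. Let $T=T_{K,N-K}$ and $T'=T_{d,d+1}$ have genera $g$ and $g'$. Take a surface $\Lambda$ for $T$ and the given seed, and a surface $\Lambda'$ for $T'$ and $R_d$. By Lemma~\ref{lem:rigid}, both contain a copy of $\Sigma$.

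By (L1), the map $H_1(\Sigma)\to H_1(\Lambda')$ is onto. The ranks agree, so it is an isomorphism. Hence the curves form a basis of $H_1(\Sigma)$, and the intersection form of $\Sigma$ is unimodular. It follows that $\Sigma$ has genus $g'$ and connected boundary. Its complement in $\Lambda'$ is an annulus, and its complement in $\Lambda$ is connected of genus $g-g'$.

Let $X$ be obtained from $D^*\Sigma$ by attaching $2$-handles along the conormal lifts of the curves, with framing one less than the contact framing. Then $X$ is an integer homology ball. The oriented pair $(X,\Sigma)$ does not change when all curves are reversed. Indeed, multiplication by $-1$ in the cotangent fibres preserves both the orientation and the contact framings.

By (L2), each of $\Lambda$ and $\Lambda'$ gives an orientation-preserving embedding of $X$ in the interior of $B^4$ that meets the surface exactly in $\Sigma$. The two complements are homology cobordisms from $\partial X$ to $S^3$. Glue them along $\partial X$. The result is a homology cobordism from $S^3$ to $S^3$ in which $T'$ and $T$ cobound a surface of genus $g-g'$. For $t=2/K$, (U2) and (U1) give
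\[
\Upsilon_{T'}(t)\le\Upsilon_T(t)+(g-g')t=-g't .
\]
By (U1) for $T'$, this forces $2/K\le2/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Counting vertices gives $D+k\le K(N-K)+1$, which proves the first claim. For the others we must show that $\kappa\ge d$, where $d=\min(\rho,\lfloor(n-1)/2\rfloor)$.

For some $i$, both $d_i$ and $n-d_i$ are at least $d$, and one of them is at least $d+1$. By \S\ref{sec:seeds}, the mutable part of $Q$ contains the mutable part of the rectangle quiver of $\Gr_{d;2d+1}$ as a full subquiver. So does the mutable part of a seed of $\Gr_{K;N}$. If $d=2$, then this seed has a mutable vertex, so $\kappa\ge2$. If $d\ge3$, we mutate inside the subquiver to obtain $R_d$ and apply Proposition~\ref{prop:lower}. The case $d\le1$ is trivial.
\end{proof}

\section{\texorpdfstring{Application: small Grassmannians for $\MT_n$ and $\SH_n$}{Application: small Grassmannians for MT and SH}}\label{sec:appl}

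\subsection{Momentum twistor varieties}
For $\flag_{2,4;n}$ with $n\ge9$ we have $D=4(n-3)$, $\rho=4$ and $n\ne2\rho$. Theorem~\ref{thm:MT} follows from Theorem~\ref{thm:main}(b) and (c). Thus, in the Grassmannian $\Gr_{4;n+2}$ of \cite{BL}, the rank $4$ is optimal, while the number of vectors can be reduced by raising the rank.

\subsection{Spinor helicity varieties}
For $\flag_{2,n-2;n}$ with $n\ge8$ we have $D=4(n-3)$ and $\rho=2$. Theorem~\ref{thm:thin} with $K=5$ has $q=2$, $m=n-7$ and $N=5n-23$. Together with Theorem~\ref{thm:main}(b) and (c), this proves Theorem~\ref{thm:SH}.

\begin{example}
We spell out \eqref{eq:psi} for $K=5$. Take vectors $v_1,\dots,v_n\in\CC^5$, three further vectors $u_1,u_2,u_3$, and hyperplanes $E_4,\dots,E_{n-4}$, each spanned by four further vectors. The angle brackets are
\[
\langle ij\rangle=\langle v_i,v_j,u_1,u_2,u_3\rangle .
\]
The square brackets $[ij]$ are, up to sign, the Pl\"ucker coordinates of the plane
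\[
\Bigl\{\eta\in\CC^n:\ \sum_{i=1}^n\eta_iv_i=0,\quad \sum_{i=1}^c\eta_iv_i\in E_c\ \text{ for }4\le c\le n-4\Bigr\}.
\]
They have degree $n-6$ in the Pl\"ucker coordinates of $\Gr_{5;5n-23}$. Momentum conservation is the first equation, read modulo $u_1,u_2,u_3$.
\end{example}

\end{document}
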